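\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf\Large Structure and Diversity of Large Intersecting Families\\
with Covering Number at Least Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n>2k$ and $k\ge4$. Zhang recently found the second largest size of a
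maximal intersecting family $\cF\subseteq\binom{[n]}k$ with covering
number at least three, and described the families of that size under a
shifting hypothesis. We describe all of them, with no such hypothesis.
More generally, we list the maximal families above a sharp threshold
lying below the second largest size, and so obtain the third largest size
for all $n$ and $k$. We also prove an exact analogue of Frankl's degree
theorem for covering number at least three: the maximum size is
determined for every lower bound on the diversity up to
$\binom{n-3}{k-2}-\binom{n-k-3}{k-2}+1$. The proofs rest on a stability
version, for intersecting families, of a shadow inequality of M\"ors.
\end{abstract}

\section{Introduction}

We write $[i,j]=\{i,\ldots,j\}$ and $[n]=[1,n]$, and $\binom Xk$ for the
family of $k$-subsets of $X$. The coefficient $\binom ab$ is zero unless
$0\le b\le a$. A \emph{copy} of a family is its image under a permutation
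of the ground set, and $\cong$ denotes the relation of being a copy.
A family $\cF\subseteq\binom{[n]}k$ is \emph{intersecting} if no two of
its members are disjoint, and \emph{maximal} if adding any further
$k$-set destroys this property. A family is \emph{trivial} if its
members have a common point. A \emph{cover} is a set meeting every
member, and the \emph{covering number} $\tau(\cF)$ is the least size of a
cover. The \emph{diversity} of $\cF$ is
\[
\gamma(\cF)=\min_{x\in[n]}|\{F\in\cF:x\notin F\}|.
\]

The subject begins with the following two bounds.

\begin{thm}[Erd\H os--Ko--Rado \cite{EKR}; Hilton--Milner \cite{HM}]
Let $n>2k$ and let $\cF\subseteq\binom{[n]}k$ be intersecting. Then
$|\cF|\le\binom{n-1}{k-1}$. If $\tau(\cF)\ge2$, then
$|\cF|\le\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$.
\end{thm}

Han and Kohayakawa \cite{HK} found the next largest maximal family.
Frankl's degree theorem \cite{F87}, sharpened by Kupavskii and Zakharov
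\cite{KZ}, bounds $|\cF|$ in terms of $\gamma(\cF)$; its exact form is
due to Goldwasser \cite{Gold} and Kupavskii \cite{K18}. See \cite{HuK}
for recent extensions to cross-intersecting families. The extremal
families in the degree theorem have covering number two. Here we treat
the corresponding questions for $\tau\ge3$.

Except in Sections~2 and~3, we assume throughout that $n>2k$ and $k\ge4$.
For a nontrivial intersecting family $\cB\subseteq\binom{[2,n]}k$, put
\[
\langle\cB\rangle=\cB\cup\left\{F\in\binom{[n]}k:1\in F,\
F\cap B\ne\emptyset\text{ for all }B\in\cB\right\}.
\]
The members of $\cB$ are called \emph{exceptional}. For $1\le p\le k-1$,
let
\[
\cG_p=\bigl\langle\{[2,k]\cup\{j\}:k+1\le j\le k+p+1\}
\cup\{[k+1,2k]\}\bigr\rangle,\qquad g_p=|\cG_p|.
\]
Frankl \cite{F80} proved for large $n$ that $\cG_1$ is the largest
intersecting family with $\tau\ge3$. The bound $g_1$ was extended to all
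$n>2k$ by Frankl and Wang \cite{FW} for $k\ge7$, by Kupavskii \cite{K24}
for $k\ge100$, and by Frankl and Wang \cite{FW2} for the remaining $k$.
The sizes satisfy
\begin{equation}\label{eq:gp}
g_p-g_{p+1}=\binom{n-k-p-2}{k-p-2}-1\qquad(1\le p\le k-2),
\end{equation}
so $g_1>\cdots>g_{k-2}=g_{k-1}$. We set
$\delta=g_1-g_2=\binom{n-k-3}{k-3}-1$.

\subsection{The second and third largest families}

A \emph{type} is a triple of integers $a\ge b\ge c\ge1$ with $a+b\le k$
and $a+b+c\ge3k-n+1$. Types correspond, up to isomorphism, to triples of
$k$-subsets $E_1,E_2,E_3$ of $[2,n]$ with no common point and with
pairwise intersections of sizes $a,b,c$. Let
$\cR(a,b,c)=\langle\{E_1,E_2,E_3\}\rangle$. With
$f(j)=\binom{n-2k-1+j}{k-1}$, inclusion--exclusion gives
\begin{equation}\label{eq:R}
|\cR(a,b,c)|=\binom{n-1}{k-1}-3\binom{n-k-1}{k-1}+3
+f(a)+f(b)+f(c)-f(a+b+c-k).
\end{equation}
Note that $\cR(k-1,1,1)\cong\cG_1$. Put $q=|\cR(k-2,2,2)|$ and
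$M=\max\{q,g_2\}$. We also need the family
\[
\cJ_2=\{[4,k+3]\}\cup\left\{F\in\binom{[n]}k:
|F\cap[3]|\ge2,\ F\cap[4,k+3]\ne\emptyset\right\}.
\]

The closest earlier result is the following.

\begin{thm}[Zhang \cite{Z}]\label{thm:Z}
If $\cF\subseteq\binom{[n]}k$ is maximal intersecting, $\tau(\cF)\ge3$
and $\cF\not\cong\cG_1$, then $|\cF|\le M$, and this bound is attained.
\end{thm}

Zhang determined the cases of equality among the families that admit a
\emph{critically shifted} labeling, that is, one in which the family is
not shifted but no shift changes it while keeping $\tau\ge3$. The
families $\cG_p$, $\cR(k-r,r,r)$, $\cR(k-2,2,1)$ and $\cJ_2$ all appear
in \cite{Z}. Our first theorem needs no shifting hypothesis and reaches
below $M$.

\begin{thm}[Structure]\label{thm:structure}
Let $\cF\subseteq\binom{[n]}k$ be maximal intersecting, with
$\tau(\cF)\ge3$ and $|\cF|>q-\delta$. Then $\cF$ is a copy of some
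$\cR(a,b,c)$ or of some $\cG_p$, or else $k=4$ and $\cF\cong\cJ_2$.
The threshold is sharp: there is a maximal intersecting family with
$\tau\ge3$ and size $q-\delta$ that is not on this list.
\end{thm}

This contains Theorem~\ref{thm:Z} and settles its equality cases.

\begin{thm}[All second largest families]\label{thm:second}
A maximal intersecting family $\cF\subseteq\binom{[n]}k$ with
$\tau(\cF)\ge3$ has size $M$ if and only if it is a copy of one of the
following:
\begin{enumerate}
\item[\rm(i)] $\cG_2$, when $k=4$ or $n\ge3k-2$;
\item[\rm(ii)] $\cR(k-2,2,2)$ or $\cR(k-2,2,1)$, when $k=4$ or
$n\le3k-2$;
\item[\rm(iii)] $\cR(k-2,1,1)$, when $n\le3k-3$;
\item[\rm(iv)] $\cR(a,b,c)$ for any type with $a\le k-3$, when $n=2k+1$;
\item[\rm(v)] $\cG_3$ or $\cJ_2$, when $k=4$.
\end{enumerate}
\end{thm}

These families are pairwise nonisomorphic. The family in (iii), and
those in (iv) other than $\cR(k-r,r,r)$, are not among the extremal
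examples of \cite{Z}. To state the next size, let $q'=|\cR(k-3,3,3)|$ for
$k\ge6$ and $q'=|\cR(2,2,2)|$ for $k=5$.

\begin{thm}[Third largest size]\label{thm:third}
The third largest size of a maximal intersecting family in $\binom{[n]}k$
with $\tau\ge3$ is
\[
\begin{cases}
46,&k=4,\ n=9,\\
11n-52,&k=4,\ n\ge10,\\
g_2,&k\ge5,\ n=2k+1,\\
\max\{g_2,q'\},&k\ge5,\ 2k+2\le n\le3k-3,\\
q-1,&k\ge5,\ n=3k-2,\\
\max\{g_3,q\},&k\ge5,\ n\ge3k-1.
\end{cases}
\]
\end{thm}

\subsection{Families of given diversity}

For $2\le u\le k$, put
\[
h_u=\binom{n-u-1}{k-u},\qquad t_u=h_u-\binom{n-k-u-1}{k-u}.
\]
The \emph{level} of an integer $t\in[2,h_2]$ is the unique $u\in[2,k-1]$
with $h_{u+1}<t\le h_u$. We call $t$ \emph{admissible} if $t\le t_u$.
Let $\cL_t$ consist of the first $t$ members of $\binom{[2,n]}k$ in
lexicographic order. Their common intersection is $S_u=[2,u+1]$, and $t$
is admissible exactly when they all meet $T_u=[u+2,u+k+1]$. In that case
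define
\[
\cP_t=\langle\cL_t\cup\{T_u\}\rangle .
\]
Its size is given by \eqref{eq:Phi} below. For $2\le t\le k$ we have
$\cP_t=\cG_{t-1}$. We write $\cJ_u=\cP_{t_u}$. This family consists of
$T_u$ and those $k$-sets meeting $T_u$ that either contain $S_u$, or
contain $1$ and meet $S_u$. For $u=2$ this is the family defined earlier,
and $\cJ_{k-1}=\cG_{k-1}$.

Two intersecting sets have a common point, so $\tau(\cF)\ge3$ implies
$\gamma(\cF)\ge3$.

\begin{thm}[Degree theorem for $\tau\ge3$]\label{thm:degree}
Let $3\le\gamma\le t_2+1$. The maximum size of an intersecting family
$\cF\subseteq\binom{[n]}k$ with $\tau(\cF)\ge3$ and
$\gamma(\cF)\ge\gamma$ is
\[
\max\{|\cP_t|:t\ge\gamma-1,\ t\text{ admissible}\}.
\]
If $t$ is admissible, the maximum subject to $\tau(\cF)\ge3$ and
$\gamma(\cF)=t+1$ is $|\cP_t|$. If $\tau(\cF)\ge3$ and
$\gamma(\cF)>t_2+1$, then $|\cF|\le|\cJ_2|-\binom{n-k-4}{k-3}$.
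\end{thm}

For the two natural sequences of thresholds we also find all extremal
families.

\begin{thm}[Uniqueness]\label{thm:unique}
Let $\cF\subseteq\binom{[n]}k$ be intersecting with $\tau(\cF)\ge3$.
\begin{enumerate}
\item[\rm(i)] If $1\le p\le k-1$ and $\gamma(\cF)\ge p+2$, then
$|\cF|\le g_p$. Equality holds exactly when $\cF\cong\cG_p$, or $p=k-2$
and $\cF\cong\cG_{k-1}$, or $k=4$, $p\ge2$ and $\cF\cong\cJ_2$.
\item[\rm(ii)] If $2\le u\le k-1$ and $\gamma(\cF)\ge t_u+1$, then
$|\cF|\le|\cJ_u|$. Equality holds exactly when $\cF\cong\cJ_u$, or $u=3$
and $\cF\cong\cJ_2$.
\end{enumerate}
\end{thm}

The case $p=1$ is the theorem of Frankl, Frankl--Wang and Kupavskii. For
diversity above $t_2+1$ we prove only the upper bound in
Theorem~\ref{thm:degree}, and we do not determine the exact maximum.

\subsection{Proof strategy and organization}

Let $1$ be a point of maximum degree. When $\tau(\cF)\ge3$, the members
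avoiding $1$ form a nontrivial family, so their complements cover
$[2,n]$. A shadow inequality of M\"ors \cite{Mors} applies to such
families. We prove that it is stable when the original family is
intersecting, and this settles the range $\gamma(\cF)\le t_2+1$.

For larger diversity we split the family along a pair of points, as in
the proofs of the degree theorem \cite{F87,KZ}. We choose the pair
avoided by the fewest members. If every pair is avoided by many members,
then $\tau\ge4$ and any shift may be applied. Shifting subject to a
covering constraint is an idea used in \cite{FW,Z}.

Section~2 collects facts about shadows, and Section~3 proves the shadow
inequality and its stability version. Sections~4 and~5 treat small and
large diversity. Section~6 deduces the main theorems. Apart from standard
properties of shifting, the only results used without proof are the three
classical theorems quoted in Section~2.

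\section{Some Results on Shadows}

\subsection{Shifting and three classical theorems}

Let $\partial_\ell\cC$ be the family of $\ell$-sets contained in some
member of $\cC$. Two families are \emph{cross-intersecting} if every
member of one meets every member of the other. Suppose that
$\cA\subseteq\binom X\ell$ and $\cB\subseteq2^X$ are cross-intersecting,
and let $\cC$ consist of the complements in $X$ of the members of $\cB$.
Then $\cA$ and $\partial_\ell\cC$ are disjoint, so
\begin{equation}\label{eq:dual}
|\cA|\le\binom{|X|}\ell-|\partial_\ell\cC|.
\end{equation}
Also, $\cB$ is nontrivial exactly when $\bigcup\cC=X$.

For distinct points $i,j$, the shift $s_{ij}$ replaces $j$ by $i$ in each
member that contains $j$ but not $i$, unless the resulting set is already
a member. It preserves cardinality and the intersecting property, and
does not increase the size of a shadow; see \cite{Fshift}. Applying
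$s_{ij}$ to $\cC$ amounts to applying $s_{ji}$ to $\cB$. A family is
\emph{shifted} if it is fixed by all $s_{ij}$ with $i<j$.

Let $\kappa_{d,\ell}(t)$ be the size of the $\ell$-shadow of the first
$t$ $d$-sets in colexicographic order.

\begin{thm}[Kruskal \cite{Kr}, Katona \cite{Ka68}]\label{thm:KK}
A family $\cC$ of $d$-sets satisfies
$|\partial_\ell\cC|\ge\kappa_{d,\ell}(|\cC|)$ for $1\le\ell\le d$.
\end{thm}

\begin{thm}[Katona \cite{Ka64}]\label{thm:Katona}
If any two members of a family $\cC$ of $r$-sets share at least $j\ge1$
points, and $r-j\le\ell\le r$, then
$|\partial_\ell\cC|\ge|\cC|\binom{2r-j}\ell\big/\binom{2r-j}r$.
\end{thm}

\begin{thm}[Hilton--Milner \cite{HM}]\label{thm:HMsum}
If $N\ge2\ell$ and $\cA,\cB\subseteq\binom{[N]}\ell$ are nonempty and
cross-intersecting, then
$|\cA|+|\cB|\le\binom N\ell-\binom{N-\ell}\ell+1$.
\end{thm}

\subsection{The Kruskal--Katona function}

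In this section and the next, $d\ge\ell\ge2$ are arbitrary. Write
\[
\kappa=\kappa_{d,\ell},\qquad\lambda=\kappa_{d-1,\ell-1},\qquad
v(t)=\min\left\{v:\binom vd\ge t\right\},\qquad
e(j)=\binom d\ell-\binom{d-j}\ell .
\]
The function $e$ is nondecreasing and concave on $j\ge0$, and
$e(1)=\lambda(1)=\binom{d-1}{\ell-1}$. For $u\ge2$ put
\begin{equation}\label{eq:sigma}
\sigma(u)=e(1)+e(u-1)-e(u)=\sum_{i=2}^u\binom{d-i}{\ell-2}.
\end{equation}
For $v\ge d$, the definition of the colexicographic order gives
\begin{equation}\label{eq:cascade}
\kappa\left(\binom{v-1}d+x\right)=\binom{v-1}\ell+\lambda(x)
\qquad\text{for }1\le x\le\binom{v-1}{d-1}.
\end{equation}
Each $\ell$-subset of $[v]$ lies in $\binom{v-\ell}{d-\ell}$ of its
$d$-subsets. Hence
\begin{equation}\label{eq:plateau}
\kappa(t)=\binom v\ell\qquad\text{for }
\binom vd-\binom{v-\ell}{d-\ell}<t\le\binom vd .
\end{equation}
The following estimates are standard consequences of these facts.

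\begin{lem}\label{lem:kappa}
Let $y,w\ge1$.
\begin{enumerate}
\item[\rm(i)] If $v(y)=v(y+w-1)$, then
$\kappa(y)+\lambda(w)\ge\kappa(y+w-1)+e(1)$.
\item[\rm(ii)] If $v(y)=v(y+1)$, then
$\kappa(y+1)-\kappa(y)\le\binom{d-2}{\ell-2}$.
\item[\rm(iii)] If $w\le dy/(v(y)-d+1)$, then
$\kappa(y)+\lambda(w)\ge\kappa(y+w)$.
\item[\rm(iv)] $\lambda(w)\ge
\min\bigl\{w+e(1)-1,\binom{d+\ell-2}{\ell-1}\bigr\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take copies of the colexicographic segments of $x$ and of $w$
$(d-1)$-sets, on ground sets whose intersection is a member of both.
Theorem~\ref{thm:KK}, applied to their union, gives
$\lambda(x+w-1)\le\lambda(x)+\lambda(w)-\lambda(1)$. Together with
\eqref{eq:cascade} this proves (i), and (ii) is the case $w=2$.

For (iii), the $(d-1)$-shadow of the first $y$ $d$-sets is an initial
segment. By double counting it has at least $dy/(v(y)-d+1)\ge w$ members.
Add one new point to its first $w$ members. The new sets and the original
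$y$ sets have an $\ell$-shadow of size $\kappa(y)+\lambda(w)$, and
Theorem~\ref{thm:KK} applies.

For (iv), put $N=d+\ell-2$ and suppose that
$\lambda(w)<\binom N{\ell-1}$. Then the first $w$ $(d-1)$-sets lie in
$[N]$. Their complements and the $(\ell-1)$-subsets of $[N]$ outside
their shadow are nonempty cross-intersecting families.
Theorem~\ref{thm:HMsum} gives $w-\lambda(w)\le1-e(1)$.
\end{proof}

\section{Shadows of Families with a Large Union}

\subsection{The inequality of M\"ors}

M\"ors \cite{Mors} extended the Kruskal--Katona theorem to families whose
union has a prescribed size. We regard the next statement as a case of
his result and claim no novelty for it. We give a proof because its steps
are needed for the stability version.

\begin{thm}\label{thm:Mors}
Let $\cC$ be a family of $t+1\ge2$ sets of size $d$ whose union has
$v(t)+u$ points. Then $|\partial_\ell\cC|\ge\kappa(t)+e(u)$.
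\end{thm}

\begin{proof}
We use induction on $t$. If $t=1$, the two members share $d-u$ points and
equality holds. If $u=0$, use Theorem~\ref{thm:KK}. So let $t\ge2$ and
$u\ge1$. The union $X$ then has $m=v(t)+u\ge d+2$ points. Fix a point
$x\in X$ of minimum degree, and denote its degree by $w$.

\smallskip\noindent\textbf{Step 1: shifting.}
As long as $w\ge2$ and some point $c$ sharing a member with $x$ satisfies
$s_{cx}(\cC)\ne\cC$, apply $s_{cx}$. This lowers the degree of $x$ and no
other degree. It keeps the union equal to $X$, because members containing
both $c$ and $x$ do not move. When the process stops, either $w=1$ or
\begin{equation}\label{eq:stable}
(C\setminus\{x\})\cup\{c\}\in\cC\quad
\text{whenever $x\in C\in\cC$, $c\notin C$, and $c$ shares a member with $x$.}
\end{equation}

\smallskip\noindent\textbf{Step 2: deleting $x$.}
Let $\cC'$ consist of the members avoiding $x$. If $w=1$, let $z\ge1$ be
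the number of points of degree one in the member through $x$. Then $\cC'$
has $t$ members and its union has $m-z$ points. Thus $z\le u$, and
\[
|\partial_\ell\cC|\ge|\partial_\ell\cC'|+e(z).
\]
If $z=u$, Theorem~\ref{thm:KK} finishes the proof. From now on assume
that $w\ge2$, or that $w=1$ and $z<u$. We claim that $y=t-w$ is positive
and that, with $u'=m-v(y)\ge u$,
\begin{equation}\label{eq:delete}
|\partial_\ell\cC|\ge\kappa(y)+\lambda(w)+e(u'-1).
\end{equation}
If $w=1$, induction gives the lower bound $\kappa(y)+e(u'-z)+e(z)$, and
\eqref{eq:delete} follows by concavity.

If $w\ge2$, the union of $\cC'$ is $X\setminus\{x\}$. Otherwise some
$x'\ne x$ lies only in members through $x$, and hence, by minimality of
$w$, in all of them. Choose a point $c$ lying in some but not all of
these members. Then \eqref{eq:stable} produces a member containing $x'$
but not $x$, a contradiction. Since $m-1>d$, it follows that
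$|\cC'|=y+1\ge2$. At least $\lambda(w)$ members of $\partial_\ell\cC$
contain $x$, so
\begin{equation}\label{eq:split}
|\partial_\ell\cC|\ge|\partial_\ell\cC'|+\lambda(w).
\end{equation}
Induction applied to $\cC'$ now gives \eqref{eq:delete}.

\smallskip\noindent\textbf{Step 3: conclusion.}
Suppose first that $u'>u$. Counting incidences gives $wm\le d(y+w+1)$.
The number $r=v(y)-d+1$ satisfies $r\le y$ and $r\le m-d-1$. Therefore
\[
w\le\frac{d(y+1)}{m-d}\le\frac{d(y+1)}{r+1}\le\frac{dy}r,
\]
and the result follows from \eqref{eq:delete} and
Lemma~\ref{lem:kappa}(iii).

If $u'=u\ge2$, then \eqref{eq:delete} and Lemma~\ref{lem:kappa}(i) give
\begin{equation}\label{eq:strong}
|\partial_\ell\cC|\ge\kappa(t-1)+e(u)+\sigma(u).
\end{equation}
This suffices, by Lemma~\ref{lem:kappa}(ii) and \eqref{eq:sigma}.
Finally, if $u'=u=1$, then $w\ge2$. By \eqref{eq:split},
Theorem~\ref{thm:KK} and Lemma~\ref{lem:kappa}(i), we get
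$|\partial_\ell\cC|\ge\kappa(y+1)+\lambda(w)\ge\kappa(t)+e(1)$.
\end{proof}

\begin{cor}\label{cor:Mors}
Let $v\ge d$. If a family $\cC$ of $d$-sets has at least
$\binom vd-\binom{v-\ell}{d-\ell}+2$ members and its union has more than
$v$ points, then
$|\partial_\ell\cC|\ge\binom v\ell+\binom{d-1}{\ell-1}$.
\end{cor}

\begin{proof}
If $|\cC|-1\le\binom vd$, use Theorem~\ref{thm:Mors} and
\eqref{eq:plateau}. Otherwise use Theorem~\ref{thm:KK} and
\eqref{eq:cascade}.
\end{proof}

\subsection{Stability for intersecting families}

\begin{thm}\label{thm:stability}
Let $|X|=d+k$, and let $\cB\subseteq\binom Xk$ be a nontrivial
intersecting family with $t+1$ members. Suppose that $u=|X|-v(t)\ge2$ and
$t>2\binom{v(t)-1}d$. Then one of the following holds:
\begin{enumerate}
\item[\rm(a)] there are $T\in\cB$ and a $u$-set $S$ disjoint from $T$
such that every other member of $\cB$ contains $S$;
\item[\rm(b)] the family $\cC$ of complements of members of $\cB$
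satisfies \eqref{eq:strong}.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\cB$ is nontrivial and intersecting, $t\ge2$. Run the preceding
proof for $\cC$. If initially $w=1$ and $z=u$, then (a) holds. If the
shifts of Step~1 reduce $w$ to $1$, then $x$ is the only point of degree
one, and $z=1<u$. So we may assume that \eqref{eq:delete} applies to the
family obtained in Step~1. We keep the names $\cC$ and $\cB$; the family
$\cB$ is still intersecting.

We show that $2w\le t$. This is clear if $w=1$, so let $w\ge2$. Suppose
that some point $c_0\ne x$ shares no member of $\cC$ with $x$. There are
$w$ members through $x$ and at least $w$ through $c_0$, and
\eqref{eq:stable} supplies a member through neither. Hence
$t+1\ge2w+1$.

Otherwise every point shares a member with $x$. Let $\cB_0$ consist of
the $w$ members of $\cB$ avoiding $x$. By \eqref{eq:stable},
$(B\setminus\{c\})\cup\{x\}\in\cB$ whenever $c\in B\in\cB_0$. As $\cB$ is
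intersecting, any two members of $\cB_0$ share at least two points.
Theorem~\ref{thm:Katona} gives $|\partial_{k-1}\cB_0|>w$. Thus more than
$w$ members of $\cB$ contain $x$, and again $t+1\ge2w+1$.

It follows that $y=t-w\ge t/2>\binom{v(t)-1}d$. So $u'=u$, and Step~3
gives \eqref{eq:strong}.
\end{proof}

\section{Families of Small Diversity}

From now on $d=n-k-1\ge k$ and $\ell=k-1$, and
$\kappa,\lambda,e,\sigma$ refer to these values. Thus
$h_u=\binom{n-u-1}d$, and $t$ has level $u$ exactly when $v(t)=n-u-1$.
For such $t$ define
\begin{equation}\label{eq:Phi}
\Phi(t)=\binom{n-1}{k-1}-\kappa(t)-e(u)+t+1 .
\end{equation}
Put also
\[
\pi_u=h_u-\binom{d-u+1}{k-u},\qquad J=|\cJ_2|,\qquad
\eps=\binom{d-3}{k-3}.
\]
Since $\delta=\binom{d-2}{k-3}-1$, we have $1\le\eps\le\delta$, and
$\eps=\delta$ when $k=4$.

\subsection{The constructions and their sizes}

\begin{lem}\label{lem:construction}
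If $t$ is admissible, then $\cP_t$ is intersecting, $\tau(\cP_t)\ge3$,
$\gamma(\cP_t)=t+1$ and $|\cP_t|=\Phi(t)$.
\end{lem}

\begin{proof}
Let $u$ be the level of $t$. The family $\cL_t\cup\{T_u\}$ is nontrivial
and intersecting. Exactly $\kappa(t)$ of the $(k-1)$-subsets of $[2,n]$
miss some member of $\cL_t$. A set missing both $S_u$ and $T_u$ is among
them, since it misses $[2,k+1]$. The $e(u)$ sets that miss $T_u$ and meet
$S_u$ are not. This gives the size.

Every $k$-set containing $1$ and meeting both $\{2,3\}$ and $T_u$ belongs
to $\cP_t$. Hence a cover of size two that avoids $1$ would be $\{2,3\}$,
which misses $T_u$. No pair containing $1$ is a cover, so
$\tau(\cP_t)\ge3$.

It remains to show that each $y\ne1$ is avoided by more than $t_2\ge t$
members. If $y\notin T_u$, fix $s\in\{2,3\}\setminus\{y\}$. There are
$t_2$ members through $1,s$ that avoid $y$, and $T_u$ is one more. If
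$y\in T_u$, there are $t_2-\binom{n-k-3}{k-3}$ members through $1,2$ that
avoid $y$. In addition, at least $\binom{n-5}{k-3}>\binom{n-k-3}{k-3}$
members through $1,3$ avoid both $2$ and $y$.
\end{proof}

For $1\le t\le d$ we have $\kappa(t+1)-\kappa(t)=\binom{d-t}{k-1-t}$.
Since $g_p=\Phi(p+1)$, this proves \eqref{eq:gp}.

\begin{lem}\label{lem:numbers}
Let $2\le u\le k-1$.
\begin{enumerate}
\item[\rm(i)] We have $2h_{u+1}\le\pi_u<t_u$, and
$\Phi(t)=\Phi(t_u)+t-t_u$ for $\pi_u<t\le h_u$.
\item[\rm(ii)] $\Phi(t_3)=\Phi(t_2)=J$.
\item[\rm(iii)] If $u\ge3$, then
$\Phi(h_u+1)=\Phi(h_u)+1-\sigma(u)\le\Phi(t_u)-\delta$.
\item[\rm(iv)] We have $\Phi(t)\le\Phi(h_u+1)$ if $u\ge4$ and
$h_u<t\le h_{u-1}$, and also if $u=3$ and $h_3<t\le\pi_2+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $t_u-\pi_u=\binom{d-u}{k-u-1}>0$ and
$\pi_u=\sum_{i=1}^{k-1}\binom{n-u-1-i}{k-u-1}$. The ratio of each summand
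to $h_{u+1}=\binom{n-u-2}{k-u-1}$ is nondecreasing in $n$. So it suffices
to prove $\pi_u\ge2h_{u+1}$ for $n=2k+1$. In that case
\[
\pi_u-2h_{u+1}=\frac u{k-u}\,h_{u+1}-(k-u+1)\ge0,
\]
because $u\ge2$ and $h_{u+1}\ge\binom{k-u+1}2$. By \eqref{eq:plateau},
$\kappa(t)=\binom{n-u-1}{k-1}$ for $\pi_u<t\le h_u$, which gives the
formula for $\Phi$.

(ii) Using these values of $\kappa$, we find
\[
\Phi(t_2)-\Phi(t_3)=-\binom{n-4}{k-2}+\binom{d-3}{k-2}+t_2-t_3=0.
\]

(iii) The identity follows from $\kappa(h_u+1)=\kappa(h_u)+e(1)$. For the
inequality use (i), together with $h_u-t_u=\binom{d-u}{k-u}\le\eps$ and
$\sigma(u)\ge\delta+1+\eps$.

(iv) Write $t=h_u+x$. By \eqref{eq:cascade},
$\Phi(h_u+1)-\Phi(t)=\lambda(x)-x-e(1)+1$. By
Lemma~\ref{lem:kappa}(iv) this is nonnegative provided that
$x+e(1)-1\le\binom{n-4}{k-2}$. For $u=3$ the last condition is the same
as $t\le\pi_2+1$. For $u\ge4$ it holds because
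$x\le\binom{n-5}{k-3}$ and $e(1)\le\binom{n-5}{k-2}$.
\end{proof}

\subsection{Upper bounds}

In this subsection $\cF\subseteq\binom{[n]}k$ is intersecting,
$\tau(\cF)\ge3$, and $t=\gamma(\cF)-1$.

\begin{prop}\label{prop:small}
Suppose that $t\le h_2$, and let $u$ be its level. Then
$|\cF|\le\Phi(t)$. If $t>2h_{u+1}$, one of the following holds.
\begin{enumerate}
\item[\rm(A)] We have $t\le t_u$. Moreover, $\cF$ lies in a copy of
$\cJ_u$ if $t>\pi_u$, and in a copy of $\cG_{t-1}$ if $u=k-1$.
\item[\rm(B)] We have $|\cF|\le\Phi(t-1)+1-\sigma(u)$. If $u\ge3$, this
bound is less than $\Phi(t)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $1$ have maximum degree, and let $\cB$ consist of the $t+1$ members
avoiding $1$. This family is intersecting, and it is nontrivial because
$\tau(\cF)\ge3$. If $\cC$ is its family of complements in $[2,n]$, then
\eqref{eq:dual} gives
\[
|\cF|\le\binom{n-1}{k-1}-|\partial_{k-1}\cC|+t+1 .
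\]
So $|\cF|\le\Phi(t)$ by Theorem~\ref{thm:Mors}.

If $t>2h_{u+1}$, then $t-1$ also has level $u$, and
Theorem~\ref{thm:stability} applies. Its alternative (b) gives the bound
in (B). The last assertion of (B) follows from
Lemma~\ref{lem:kappa}(ii), as $\sigma(u)>\binom{d-2}{k-3}$ for $u\ge3$.

In alternative (a), the $t$ members of $\cB\setminus\{T\}$ contain $S$
and meet $T$, so $t\le t_u$. If $u=k-1$, then $\cB$ is a copy of the
exceptional family of $\cG_{t-1}$. A $(k-1)$-subset of $[2,n]\setminus S$
meets exactly $\pi_u$ of the $k$-subsets of $[2,n]$ containing $S$. Thus,
if $t>\pi_u$, every member of $\cF$ through $1$ meets $S$, and $\cF$ lies
in a copy of $\cJ_u$.
\end{proof}

\begin{cor}\label{cor:small}
\begin{enumerate}
\item[\rm(i)] If $3\le u\le k-1$ and $t_u<t\le h_u$, then
$|\cF|<\Phi(h_u+1)$.
\item[\rm(ii)] If $h_3<t\le t_2$, then $\cF$ lies in a copy of $\cJ_2$ or
$|\cF|\le J-\delta$.
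\end{enumerate}
\end{cor}

\begin{proof}
In (i), alternative (B) must hold, and $\Phi(t-1)<\Phi(h_u)$ by
Lemma~\ref{lem:numbers}(i). Now use Lemma~\ref{lem:numbers}(iii).

In (ii), if $t\le\pi_2+1$, then $|\cF|\le\Phi(h_3+1)\le J-\delta$ by
Lemma~\ref{lem:numbers}. If $t\ge\pi_2+2$, then (A) places $\cF$ in a
copy of $\cJ_2$, while (B) gives $|\cF|\le J-\sigma(2)<J-\delta$.
\end{proof}

\section{Families of Large Diversity}

Throughout this section $\cF\subseteq\binom{[n]}k$ is intersecting and
$\tau(\cF)\ge3$. For distinct points $x,y$, let $\cF(xy)$,
$\cF(x\bar y)$, $\cF(\bar xy)$ and $\cF(\bar x\bar y)$ be the four
sections of $\cF$ on $[n]\setminus\{x,y\}$. For example,
\[
\cF(x\bar y)=\{F\setminus\{x\}:F\in\cF,\ F\cap\{x,y\}=\{x\}\}.
\]
Sections at a single point are written similarly. Put
\[
\beta=\min_{x\ne y}|\cF(\bar x\bar y)|\ge1,\qquad
H=t_2-h_3+1=\binom{n-4}{k-2}-\binom{d-2}{k-2}+1 .
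\]
By Lemma~\ref{lem:numbers}(i), $H>h_3+1$. Splitting $\cJ_2$ along the
pair $\{1,2\}$ gives
\begin{equation}\label{eq:J}
J-2t_2=\binom{n-2}{k-2}-e(1)+1 .
\end{equation}
We shall also use the identity $h_2-e(1)+1=t_2-\delta$ and the estimate
\begin{equation}\label{eq:L}
L:=\binom{n-4}{k-2}-e(1)=\sum_{i=1}^{k-2}\binom{n-4-i}{k-3}
\ge(k-2)\binom{d-1}{k-3}.
\end{equation}

\subsection{Estimates for the sections}

\begin{lem}\label{lem:middle}
Let $\cU=\cF(x\bar y)$ and $\cV=\cF(\bar xy)$, and suppose that
$|\cU|\ge|\cV|>h_3$. Then $|\cU|+|\cV|\le2t_2-\eps$, unless $\beta=1$ and
$|\cV|\le t_2$.
\end{lem}

\begin{proof}
The families $\cU$ and $\cV$ are cross-intersecting. The complements of
the members of $\cV$ form a family $\cC$ of $d$-sets, and
$|\cU|\le\binom{n-2}{k-1}-|\partial_{k-1}\cC|$. If $|\cV|>h_2$, then
Theorem~\ref{thm:KK} gives $|\cU|\le h_2$, which is impossible. So
$|\cV|=h_3+j$ with $1\le j\le\binom{n-4}{k-2}$. Note that
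\[
\binom{n-2}{k-1}-\binom{n-4}{k-1}+h_3=2h_2 .
\]

\smallskip\noindent\textbf{Case 1:} $\cV$ is nontrivial.
If $j=1$, Theorem~\ref{thm:Mors} with $u=2$ gives
$|\cU|+|\cV|\le2h_2+1-e(2)=2t_2-\delta$. If $j\ge2$, it gives
\[
|\partial_{k-1}\cC|\ge\binom{n-4}{k-1}+\lambda(j-1)+e(1).
\]
Apply Lemma~\ref{lem:kappa}(iv). If $\lambda(j-1)\ge j+e(1)-2$, then
$|\cU|+|\cV|\le2h_2-2e(1)+2=2t_2-2\delta$. Otherwise
$\lambda(j-1)\ge\binom{n-4}{k-2}$, and
$|\cV|\le|\cU|\le h_2-e(1)<t_2-\delta$.

\smallskip\noindent\textbf{Case 2:} The members of $\cV$ have a common
point $z$. A member $T$ of $\cF$ avoiding $x$ and $z$ then avoids $y$ as
well, and it meets every member of $\cU(z)$. One such $T$ gives
$|\cU(z)|\le t_2$. If $\beta\ge2$ there are two, and they give
\[
|\cU(z)|\le\binom{n-3}{k-2}-\kappa_{d-2,k-2}(2)=t_2-\eps .
\]
This proves the lemma if $\cU(\bar z)$ is empty, since $|\cV|\le|\cU|$.
Otherwise, as $\cC$ lives on $[n]\setminus\{x,y,z\}$,
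\[
0<|\cU(\bar z)|\le\binom{n-3}{k-1}-\kappa(h_3+j)
=\binom{n-4}{k-2}-\lambda(j).
\]
Lemma~\ref{lem:kappa}(iv) forces $\lambda(j)\ge j+e(1)-1$. Therefore
$|\cU(\bar z)|+|\cV|\le h_2-e(1)+1=t_2-\delta$. Adding $|\cU(z)|\le t_2$
completes the proof.
\end{proof}

\begin{lem}\label{lem:outer}
If $|\cF(\bar x\bar y)|=\beta\le H$, then
$|\cF(xy)|+|\cF(\bar x\bar y)|\le J-2t_2$.
\end{lem}

\begin{proof}
Let $\cC$ consist of the complements of the members of
$\cF(\bar x\bar y)$; these have size $d-1$. By \eqref{eq:dual} and
\eqref{eq:J}, it suffices to prove that
$|\partial_{k-2}\cC|\ge\beta+e(1)-1$. If $\beta\le L+1$, this follows
from Lemma~\ref{lem:kappa}(iv). Let $\beta\ge L+2$. If the union of $\cC$
has more than $n-4$ points, then Corollary~\ref{cor:Mors}, with
$(d-1,k-2)$ in place of $(d,\ell)$ and with $v=n-4$, gives
\[
|\partial_{k-2}\cC|\ge\binom{n-4}{k-2}+\binom{d-2}{k-3}=H+e(1)-1,
\]
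as required.

Otherwise the members of $\cF(\bar x\bar y)$ have two common points
$z,z'$. We show that this contradicts the definition of $\beta$. Deleting
$z,z'$ from these members gives a family $\cE$ of $(k-2)$-subsets of
$Y=[n]\setminus\{x,y,z,z'\}$. Since $\beta>L$, fewer than
$e(1)=\binom{d-1}{k-2}$ of the $(k-2)$-subsets of $Y$ lie outside $\cE$.

Let $F\in\cF$ avoid $z$ and $z'$. Then $F$ meets $\{x,y\}$, and
$Y\setminus F$ contains no member of $\cE$. Hence
$|Y\setminus F|<d-1$, which means that $F$ contains exactly one of $x,y$
and $|Y\setminus F|=d-2$. By \eqref{eq:plateau},
$\kappa_{d-2,k-2}(k-1)=\binom{d-1}{k-2}$. So there are at most $k-2$
possibilities for $Y\setminus F$. By \eqref{eq:L},
$|\cF(\bar z\bar z')|\le2(k-2)\le L<\beta$, a contradiction.
\end{proof}

\subsection{When every pair is avoided by many members}

\begin{lem}\label{lem:tau4}
If $\beta>H$, then $\tau(\cF)\ge4$.
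\end{lem}

\begin{proof}
Suppose that $[3]$ is a cover. For $i\in[3]$ let
$\cF_i=\{F\setminus\{i\}:F\in\cF,\ F\cap[3]=\{i\}\}$. Each $\cF_i$ has at
least $\beta\ge H+1$ members, and $\cF_1,\cF_2$ are cross-intersecting on
$[4,n]$. If $\cF_1$ is nontrivial, apply Corollary~\ref{cor:Mors} to its
complements, with $(d-1,k-1)$ in place of $(d,\ell)$ and with $v=n-4$.
This gives
\[
|\cF_2|\le\binom{n-3}{k-1}-\binom{n-4}{k-1}-\binom{d-2}{k-2}=H-1,
\]
which is false. So the members of $\cF_1$ have a common point $z$. Some
$F\in\cF$ avoids $1$ and $z$. It has at most $k-1$ points in $[4,n]$ and
meets every member of $\cF_1$. Thus
$|\cF_1|\le\binom{n-4}{k-2}-\binom{d-2}{k-2}=H-1$, again a contradiction.
\end{proof}

The first estimate in the next proof is a special case of an inequality
of Frankl \cite{F16}. In our range it follows directly from Katona's
theorem.

\begin{lem}\label{lem:shifted}
If $\cF$ is shifted and $\beta>H$, then $|\cF|\le J-\eps$.
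\end{lem}

\begin{proof}
Let $\cE=\cF(\bar1\bar2)$. Any two members of $\cE$ share at least three
points; otherwise, moving the common points to $1$ and $2$ in one of them
would produce two disjoint members of $\cF$. So the complements in
$[3,n]$ form a family $\cC$ of $(d-1)$-sets, any two of which share at
least $d-k+2$ points. Theorem~\ref{thm:Katona} gives
$|\partial_{k-2}\cC|\ge\frac{d-1}{k-2}|\cE|$. Since
$|\cE|>H>L\ge2\binom{d-1}{k-3}$, we obtain
\[
|\partial_{k-2}\cC|-|\cE|\ge\frac{2(d-k+1)}{k-2}\binom{d-1}{k-3}
\ge\frac{d-k+2}{k-2}\binom{d-1}{k-3}=e(1).
\]
Hence $|\cF(12)|+|\cE|<J-2t_2$.

Shiftedness also gives
$\cF(1\bar2)\supseteq\cF(\bar12)\supseteq\partial_{k-1}\cE$, and
$|\partial_{k-1}\cE|\ge|\cE|>h_3$ by Theorem~\ref{thm:Katona}. As
$\beta\ge2$, Lemma~\ref{lem:middle} bounds the sum of the other two
sections by $2t_2-\eps$.
\end{proof}

\subsection{The bound for large diversity}

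\begin{prop}\label{prop:large}
If $\gamma(\cF)\ge t_2+2$, then $|\cF|\le J-\eps$.
\end{prop}

\begin{proof}
Take a counterexample minimizing $\sum_{F\in\cF}\sum_{x\in F}x$. Suppose
first that $\beta\le H$. Choose $x,y$ with $|\cF(\bar x\bar y)|=\beta$
and $|\cF(x\bar y)|\ge|\cF(\bar xy)|$. Then
\[
|\cF(\bar xy)|\ge\gamma(\cF)-\beta\ge t_2+2-\beta .
\]
The right side exceeds $h_3$, and it exceeds $t_2$ if $\beta=1$.
Lemmas~\ref{lem:middle} and~\ref{lem:outer} give $|\cF|\le J-\eps$, a
contradiction.

Thus $\beta>H$. By Lemmas~\ref{lem:tau4} and~\ref{lem:shifted},
$\tau(\cF)\ge4$, and $\cF'=s_{ij}(\cF)\ne\cF$ for some $i<j$. Adding $j$
to a cover of $\cF'$ gives a cover of $\cF$, so $\tau(\cF')\ge3$. Every
point other than $i$ is avoided by at least $t_2+2$ members of $\cF'$,
and $i$ is avoided by at least $\beta>h_3+1$ members. The choice of $\cF$
therefore implies $h_3<\gamma(\cF')-1\le t_2$.

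Since $|\cF'|>J-\eps\ge J-\delta$, Corollary~\ref{cor:small}(ii) places
$\cF'$ in a copy of $\cJ_2$. Then three different points are each avoided
by at most $t_2+1$ members of $\cF'$, a contradiction.
\end{proof}

\section{Proof of the Main Results}

\subsection{Three exceptional members}

The next lemma refines the count in \cite[Lemma~6.1]{Z}. The comparison
of $q$ and $g_2$ in part~(iii) is also stated in \cite{Z}.

\begin{lem}\label{lem:three}
\begin{enumerate}
\item[\rm(i)] Each $\cR(a,b,c)$ is maximal intersecting with $\tau\ge3$
and $\gamma=3$, and distinct types give nonisomorphic families. Every
intersecting family with $\tau\ge3$ and $\gamma=3$ lies in a copy of one
of them.
\item[\rm(ii)] We have $g_1-q=\sigma(k-1)-\delta-1>0$, and
\[
|\cR(k-2,2,1)|=q,\qquad|\cR(k-2,1,1)|=q-\binom{n-2k-1}{k-3}.
\]
For a type with $a\le k-3$, the size of $\cR(a,b,c)$ equals $q$ if
$n=2k+1$. If $n\ge2k+2$, it is at most $q'<q$ for $k\ge5$, and at most
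$|\cR(2,1,1)|<q$ for $k=4$.
\item[\rm(iii)] If $k=4$, then $q=g_2=12n-61$. If $k\ge5$, then $q-g_2$
has the sign of $3k-2-n$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $P\subseteq[2,n]$ have at most $k$ points and contain no $E_i$.
Choose a point of each $E_i\setminus P$. Together with $1$, these points
extend to a member avoiding $P$. This proves maximality and, since the
$E_i$ have no common point, also $\tau\ge3$. For each $y\ne1$, some pair
avoiding $y$ covers $\{E_1,E_2,E_3\}$. So at least
$\binom{n-4}{k-3}\ge5$ members avoid $y$. Hence the family determines the
point $1$, and with it the type. The last assertion is immediate.

(ii) The differences $\Delta(j)=f(j+1)-f(j)=\binom{d-k+j}{k-2}$ are
nondecreasing, and strictly increasing once they are positive. By
\eqref{eq:R},
\[
g_1-q=\Delta(k-2)-\Delta(1)=\sum_{i=3}^{k-1}\binom{d-i}{k-3}
=\sigma(k-1)-\delta-1 .
\]
The two displayed sizes follow from \eqref{eq:R} as well. If $n=2k+1$,
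then $f(j)=0$ for $j\le k-2$, so all types with $a\le k-2$ have size $q$.

Let $n\ge2k+2$ and $a\le k-3$. Increasing one of $a,b,c$ does not
decrease \eqref{eq:R}, as long as the other two have sum at most $k$.
This settles $k=4$. For $k\ge5$ and $b\le2$, it gives the bound
$|\cR(k-3,2,2)|=q-\Delta(k-3)+\Delta(1)$. If $b\ge3$, then $k\ge6$.
Increasing $a$ to $k-b$ turns the last four terms of \eqref{eq:R} into
$f(k-b)+f(b)\le f(k-3)+f(3)$. This gives the bound
$|\cR(k-3,3,3)|=q-\Delta(k-3)+\Delta(2)$. So the size is always at most
$q'$, and $q'<q$ because $\Delta(k-3)>0$.

(iii) By (ii),
\[
q-g_2=\binom{d-2}{k-3}-\binom{d-2}{k-2}+\binom{d-k+1}{k-2}-1 .
\]
This vanishes for $k=4$, when \eqref{eq:R} gives $q=12n-61$. Let $k\ge5$
and $j=n-3k+2$, so that $d-k+1=j+k-2$. For $j=0$ the expression vanishes.
For $j<0$ it equals $\frac{-j}{k-2}\binom{d-2}{k-3}-1$. This is positive,
since either $d=k$ and $-j=k-3\ge2$, or $\binom{d-2}{k-3}>k-2$. For $j>0$
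it is negative, because $d-2\ge j+k$ and hence
\[
\binom{d-2}{k-2}-\binom{d-2}{k-3}
\ge\frac j{j+k-2}\binom{j+k}{k-2}
\ge\frac{j(j+k)}{(j+1)(j+2)}\binom{j+k-2}{k-2}
\ge\binom{j+k-2}{k-2}.\qedhere
\]
\end{proof}

\subsection{The degree theorem}

In the following proofs $\cF$ is intersecting, $\tau(\cF)\ge3$, and
$t=\gamma(\cF)-1$.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Lemma~\ref{lem:construction} provides the constructions. If $t$ is
admissible, then $|\cF|\le|\cP_t|$ by Proposition~\ref{prop:small}. If
$t_u<t\le h_u$ with $u\ge3$, then $|\cF|<\Phi(h_u+1)$ by
Corollary~\ref{cor:small}(i). Here $h_u+1>t$, and $h_u+1$ is admissible
by Lemma~\ref{lem:numbers}(i). In the only remaining case $t>t_2$, and
Proposition~\ref{prop:large} gives $|\cF|\le|\cP_{t_2}|-\eps$.
\end{proof}

\begin{lem}\label{lem:beyond}
If $t>t_3$, then $\cF$ lies in a copy of $\cJ_2$ or $|\cF|\le J-\eps$.
If $4\le u\le k-1$ and $t>t_u$, then
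$|\cF|\le\Phi(h_u+1)\le|\cJ_u|-\delta$.
\end{lem}

\begin{proof}
The first assertion follows from Corollary~\ref{cor:small},
Lemma~\ref{lem:numbers}(ii),(iii) and Proposition~\ref{prop:large}. In
particular, $t>t_3$ implies $|\cF|\le\Phi(t_3)$.

We prove the second assertion by induction on $u$. For $t\le h_u$, use
Corollary~\ref{cor:small}(i). For $h_u<t\le t_{u-1}$ we have
$|\cF|\le\Phi(t)$, and for $t>t_{u-1}$ we have $|\cF|\le\Phi(t_{u-1})$ by
the previous case of the induction. Both bounds are at most
$\Phi(h_u+1)$ by Lemma~\ref{lem:numbers}(iv). The last inequality is
Lemma~\ref{lem:numbers}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
(ii) For $u=2$, use Corollary~\ref{cor:small}(ii) and
Proposition~\ref{prop:large}. Let $u\ge3$. If $t=t_u$, then
Proposition~\ref{prop:small} shows that $\cF$ lies in a copy of $\cJ_u$
or is smaller than $\cJ_u$. If $t>t_u$, use Lemma~\ref{lem:beyond} and
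$|\cJ_3|=|\cJ_2|$.

(i) If $t=2$, then $p=1$ and Lemma~\ref{lem:three} applies. If
$3\le t\le k$, then $t$ has level $k-1$ and $t>2h_k=2$. By
Proposition~\ref{prop:small}, $|\cF|\le g_{t-1}$, with equality only for
$\cG_{t-1}$. If $t>k=t_{k-1}$, part (ii) gives $|\cF|<g_{k-1}$ unless
$k=4$ and $\cF\cong\cJ_2$, in which case $|\cF|=g_3=g_2$. The result now
follows from \eqref{eq:gp}.

In both parts, the listed families satisfy the hypotheses by
Lemma~\ref{lem:construction}.
\end{proof}

Adding members lowers neither $\tau$ nor $\gamma$. So
Theorem~\ref{thm:unique} also shows that all $\cG_p$ and $\cJ_u$ are
maximal.

\subsection{The largest maximal families}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Lemma~\ref{lem:three}(ii),
\[
q-\delta=g_1+1-\sigma(k-1).
\]
If $t=2$, use Lemma~\ref{lem:three}(i). If $3\le t\le k$, alternative (B)
of Proposition~\ref{prop:small} would give
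$|\cF|\le g_{t-2}+1-\sigma(k-1)\le q-\delta$. So (A) holds, and
$\cF\cong\cG_{t-1}$ by maximality.

Let $t>k$. If $k=4$, then $J-\eps=q-\delta$, so Lemma~\ref{lem:beyond}
gives $\cF\cong\cJ_2$. If $k\ge5$, then Lemmas~\ref{lem:beyond}
and~\ref{lem:numbers} and \eqref{eq:gp} give
\[
|\cF|\le\Phi(h_{k-1}+1)=g_{k-1}+(d-k+1)+1-\sigma(k-1)
=g_{k-3}+1-\sigma(k-1)\le q-\delta,
\]
contrary to the hypothesis.

For sharpness, take disjoint sets $S,T\subseteq[2,n]$ with $|S|=k-2$ and
$|T|=k$, and distinct points $x_1,\ldots,x_4\in T$. Let $\cB$ consist of
$T$ and the three sets $S\cup\{x_i,x_{i+1}\}$. Among the $(k-1)$-subsets
of $[2,n]$ that miss a member of $\cB$, exactly $e(k-2)$ meet $S$ and
exactly $\binom d{k-1}+2e(1)=\kappa(2)+e(1)$ avoid $S$. Therefore
\[
|\langle\cB\rangle|=\Phi(2)+1-\sigma(k-1)=q-\delta .
\]
Let $P\subseteq[2,n]$ have at most $k$ points and contain no member of
$\cB$. If $S\not\subseteq P$, choose a point of $S\setminus P$ and a
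point of $T\setminus P$. If $S\subseteq P$, choose a point outside $P$
from each pair $\{x_i,x_{i+1}\}$. In both cases we obtain a cover of
$\cB$ of size at most three that avoids $P$. As in
Lemma~\ref{lem:three}(i), it follows that $\langle\cB\rangle$ is maximal,
has $\tau\ge3$, and has diversity $4$. The only listed family of
diversity $4$ is $\cG_2$, and $g_2=g_1-\delta>q-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Since $M>q-\delta$, only the families in Theorem~\ref{thm:structure} can
have size $M$. For $k=4$ we have $q=g_2=g_3=J$. For $k\ge5$ we have
$g_p<g_2$ whenever $p\ge3$, and Lemma~\ref{lem:three}(iii) decides which
of $q$ and $g_2$ equals $M$. By Lemma~\ref{lem:three}(ii), the types of
size $q$ are $(k-2,2,2)$ and $(k-2,2,1)$ for all $n$, the type
$(k-2,1,1)$ when $n-2k-1<k-3$, and all types with $a\le k-3$ when
$n=2k+1$. This is the stated list. Its members are distinguished by their
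diversities and types.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
By Theorem~\ref{thm:structure}, the answer is the largest number below
$M$ among $q-\delta$ and the sizes of the families listed there. These
sizes are given by \eqref{eq:gp} and Lemma~\ref{lem:three}.

Let $k=4$, so that $q-\delta=11n-53$. If $n=9$, every listed family has
size $g_1$ or $M$, and the answer is $46$. If $n\ge10$, the answer is
$|\cR(2,1,1)|=11n-52$.

Let $k\ge5$. If $n\le3k-3$, then $M=q>g_2>q-\delta$, and every type with
$a=k-2$ has size $q$. The types with $a\le k-3$ have size $q$ when
$n=2k+1$, and otherwise their largest size is $q'<q$. If $n=3k-2$, then
$|\cR(k-2,1,1)|=q-1=M-1$. If $n\ge3k-1$, then $M=g_2$ exceeds both $g_3$
and $q$, and the larger of these two is the answer.
\end{proof}

\end{document}
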